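\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Lip}{{\mathrm{Lip}}}
\newcommand{\sM}{{\mathscr{M}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bfE}{{\mathbf{E}}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Brownian approximation via Lindeberg's method]{Error bounds in a smooth metric for Brownian approximation of dynamical systems via Lindeberg's method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the error bound of Lepp\"anen, Nakajima and Nakano in the functional central limit theorem under a functional correlation bound. The variables are exchanged, one at a time, for Gaussian variables with the same covariances. No Stein equation is needed, and the dependence is controlled by a single expansion into the past. An example shows that the original statement requires a convention for jump times larger than $1$. We prove it under both natural conventions.
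\end{abstract}

\maketitle

\section{Introduction}

By Donsker's theorem \cite{D51}, the normalized partial sum process $W_N$ of centered i.i.d.\ variables with unit variance converges in law to a standard Brownian motion $Z$. Barbour \cite{B90} estimated $\bfE[g(W_N)]-\bfE[g(Z)]$ for smooth functionals $g$ by developing Stein's method on path space. Lepp\"anen, Nakajima and Nakano \cite{LNN} extended the estimate to bounded, possibly nonstationary sequences that satisfy a functional correlation bound. Their error is $O(N^{-1/2})$ when the variance grows linearly and the decay rate has a finite first moment. They apply it to intermittent maps, random expanding maps and dispersing billiards, and in \cite{LNN26} to open systems. Related bounds appear in \cite{HK18,K20}. For recent results in Wasserstein metrics, see \cite{CKD26,FW26,HL26}.

As far as we know, the proof in \cite{LNN} is the only one available. It uses the generator of a path-valued Ornstein--Uhlenbeck process and the solution of the associated Stein equation \cite{B90,KDV17}. The main error is expanded in sums punctured around each index, following \cite{S07,LS20}. Since these sums contain both the past and the future of the index, the expansion has seven terms. They are estimated under three intermediate conditions, which are then derived from a correlation bound with several gaps.

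Our purpose is to show that none of these steps is necessary. Let $G$ be an independent Gaussian vector with the same covariances as $X=(X_0,\dots,X_{N-1})$. We pass from $G$ to $X$ through the vectors
\[
(X_0,\dots,X_{k-1},\;X_k\sin\phi+G_k\cos\phi,\;G_{k+1},\dots,G_{N-1}),\qquad 0\le\phi\le\pi/2 .
\]
Along this path $X_k$ interacts only with its past, and $G_k$ only with its future. Each covariance $\mu(X_mX_k)$ with $m<k$ therefore occurs twice, with opposite signs: once when coordinate $k$ moves and once when coordinate $m$ moves. The two occurrences nearly cancel, and the variances cancel exactly. What remains is a sum over triples $j\le m\le k$, and each of its terms is bounded by cutting the triple at its larger gap. Finally, two Gaussian processes are compared through their covariances. The only outside results used are Gaussian integration by parts and, in the appendix, Doob's inequality.

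The ingredients have well-known sources. Replacing one variable at a time is Lindeberg's method \cite{L22}, which Chatterjee \cite{C06} formulated for general smooth functions. Combining it with an expansion into the past goes back to Rio \cite{R96}; see also \cite{DR08} and, for billiards, \cite{P05}. These are the closest predecessors of Lemma \ref{lem:ibp}. The rotation is Slepian's interpolation \cite{S62}, whose relation to Stein's method is explained in \cite{R13}. An intermediate Gaussian object with matching covariances is used in \cite{BJ09,K20} and, with a Lindeberg principle for local dependence, in \cite[Appendix A]{CSZ23}. Our estimate \eqref{eq:delta-bound} is a condensed form of the estimate of the term $II$ in \cite[Section 5.2]{LNN}. The contribution here is the arrangement described above.

\subsection*{Structure of the Paper}
Section \ref{sec:thm} states the theorem and Section \ref{sec:proof} proves it. Appendix \ref{sec:small} is needed only to obtain the stated form of the constant when $C_*$, the constant in the correlation bound, is small. That case is not covered by the argument in \cite{LNN}; see Remark \ref{rem:small}.

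\section{Abstract theorem}\label{sec:thm}

\subsection{Spaces of test functions}
Let $D$ be the space of c\`adl\`ag functions $[0,1]\to\bR$ with the norm $\|\cdot\|_\infty$. Barbour's class $\sM$ consists of the twice Fr\'echet differentiable $g:D\to\bR$ for which\footnote{In \cite{LNN} the term containing $\|g''(w)\|$ is printed with a square, which we read as a misprint.}
\[
\|g\|_{\sM}=\sum_{k=0}^{2}\sup_{w\in D}\frac{\|g^{(k)}(w)\|}{1+\|w\|_\infty^{3-k}}
+\sup_{w\ne w'}\frac{\|g''(w)-g''(w')\|}{\|w-w'\|_\infty}<\infty .
\]
For $\alpha\le1$, let $J_\alpha\in D$ be the indicator of $\{t\in[0,1]:t\ge\alpha\}$. We write $g\in\sM_0(C_0)$ if $g\in\sM$ and
\begin{equation}\label{eq:smooth}
\sup_{w\in D}|g''(w)[J_r,J_s-J_t]|\le C_0\|g\|_{\sM}|s-t|^{1/2}
\end{equation}
for all $r,s,t\in[0,1]$.

\subsection{Functional correlation bound}
Let $X_0,\dots,X_{N-1}$ be random variables on a probability space $(M,\mathcal F,\mu)$ with $|X_n|\le L$ and $\mu(X_n)=0$. The law of $(X_i)_{i\in I}$ is denoted by $\nu_I$. For a function $F$ of several real variables, $[F]$ is the least $\lambda$ such that $F$ is $\lambda$-Lipschitz in each variable when the others are fixed. We set $\|F\|_{\Lip}=\|F\|_\infty+[F]$.

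\begin{defn}
The sequence $(X_n)$ satisfies the functional correlation bound with rate function $R\ge0$ and constant $C_*\ge0$ if
\begin{equation}\label{eq:fcb}
\biggl|\int F\,d\nu_{I_1\cup I_2}-\int F\,d(\nu_{I_1}\otimes\nu_{I_2})\biggr|\le C_*\|F\|_{\Lip}R(d)\tag{FCB}
\end{equation}
for all nonempty $I_1,I_2\subset\{0,\dots,N-1\}$ with gap $d=\min I_2-\max I_1>0$, and all $F:[-L,L]^{I_1\cup I_2}\to\bR$ with $[F]<\infty$.
\end{defn}

\subsection{Main result}
Put
\[
\sigma_{n,m}=\mu(X_nX_m),\qquad \beta_n=\sum_{m=0}^{N-1}\sigma_{n,m},\qquad B_k=\sum_{0\le n<k}\beta_n,
\]
and assume that $B=B_N=\operatorname{Var}_\mu(\sum_nX_n)$ is positive. The process to be approximated is
\[
W_N=B^{-1/2}\sum_{n=0}^{N-1}X_n\theta_n,\qquad \theta_n=J_{t_n},\qquad t_n=B_n/B .
\]
We have $t_0=0$ and $t_N=1$. However, $\beta_n$ can be negative, so $t_*=\max_{n\le N}t_n$ can exceed $1$. If it does, we adopt either of the following conventions.
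\begin{itemize}
\item[(a)] $J_\alpha=J_1$ for $\alpha>1$. Nothing further is assumed of $g$.
\item[(b)] $J_\alpha=0$ for $\alpha>1$, and \eqref{eq:smooth} is understood to hold for $r,s,t\in[0,t_*]$.
\end{itemize}
In every case \eqref{eq:smooth} holds for all real $r,s,t\le t_*$. Convention (b) is the one implicit in \cite{LNN}, where $J_\alpha=0$ for $\alpha>1$ and the proof applies \eqref{eq:smooth} at the times $t_n$. Example \ref{ex:counter} shows that some such convention is necessary.

Let $\hat R(0)=1$ and $\hat R(j)=\max_{j\le i\le N}R(i)$ for $j\ge1$, and set
\[
\hat R_1=\sum_{j=0}^{N-1}\hat R(j),\qquad \hat R_2=\sum_{j=0}^{N-1}j^{1/2}\hat R(j),\qquad \hat R_3=\sum_{j=0}^{N-1}j\hat R(j).
\]
The following is the main theorem of \cite{LNN}.

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:fcb} holds, and let $Z$ be a standard Brownian motion. There is an absolute constant $C$ such that, for every $g\in\sM_0(C_0)$,
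\begin{equation}\label{eq:main}
|\mu[g(W_N)]-\bfE[g(Z)]|\le C\,C_N\|g\|_{\sM}B^{-3/2}N,
\end{equation}
where
\[
C_N=(L+1)^3\Bigl\{1+(C_*+1)\hat R_3+C_0C_*^{3/2}\hat R_1^{1/2}(1+\hat R_2)\Bigr\}.
\]
\end{thm}

\begin{remark}\label{rem:small}
Section \ref{sec:proof} proves the explicit bound \eqref{eq:explicit} for every $C_*$. It implies \eqref{eq:main} whenever $C_*\hat R_1\ge1$, in particular for $C_*\ge1$. The proof in \cite[Section 5.3]{LNN} also needs $C_*$ to be bounded below. It bounds $\mu(X_n^2)$ by a multiple of $C_*L^2$, whereas independent variables satisfy \eqref{eq:fcb} with arbitrarily small $C_*$. Appendix \ref{sec:small} shows that \eqref{eq:main} is nevertheless true when $C_*\hat R_1<1$.
\end{remark}

\begin{example}\label{ex:counter}
The bound \eqref{eq:main} can fail if $J_\alpha=0$ for $\alpha>1$ and \eqref{eq:smooth} is assumed only on $[0,1]$. Let $N=3q$ and $\delta=1/q$. Take independent symmetric signs $\eta_i,\xi_i$, and set
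\[
X_i=\eta_i,\qquad X_{q+2i}=(1+\delta)\xi_i,\qquad X_{q+2i+1}=-\xi_i\qquad(0\le i<q).
\]
Blocks with gap at least $2$ are independent, so \eqref{eq:fcb} holds with $L=C_*=2$ and $R(d)=2^{1-d}$. We have
\[
B=q+\delta,\qquad B_i=i,\qquad B_{q+2i}=q+i\delta^2\le B,\qquad B_{q+2i+1}=B+(i+1)\delta^2>B .
\]
Thus exactly the terms $-\xi_i$ are missing from $W_N$. The functional $g(w)=w(1)^2$ lies in $\sM_0(C_0)$ for every $C_0$, and $\mu[g(W_N)]\to2$ as $q\to\infty$. But $\bfE[g(Z)]=1$, and the right side of \eqref{eq:main} is $O(N^{-1/2})$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $\ell=L+1$ and
\[
\rho(0)=1,\qquad \rho(d)=C_*R(d)\quad(d\ge1),\qquad \Sigma_a=\sum_{d=0}^{N-1}(d+1)^a\rho(d).
\]
By \eqref{eq:fcb} with $F(x,y)=xy$, and trivially when $n=m$,
\begin{equation}\label{eq:cov}
|\sigma_{n,m}|\le\ell^2\rho(|n-m|).
\end{equation}
Let $G=(G_0,\dots,G_{N-1})$ be a centered Gaussian vector with covariances $\sigma_{n,m}$. We take $X=(X_0,\dots,X_{N-1})$, $G$ and $Z$ independent, and $\bfE$ denotes expectation over all three. Recall the Gaussian integration by parts formula: if $\xi$ is a centered Gaussian vector, possibly degenerate, and $\psi$ is a $C^1$ function with polynomially bounded gradient, then
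\begin{equation}\label{eq:gibp}
\bfE[\xi_k\psi(\xi)]=\sum_m\bfE[\xi_k\xi_m]\,\bfE[\partial_m\psi(\xi)].
\end{equation}

\subsection{A preliminary result}
We first compare $X$ with $G$.

\begin{thm}\label{thm:lindeberg}
Assume \eqref{eq:fcb}. If $f\in C^2(\bR^N)$ and $[\partial_m\partial_kf]\le\lambda$ for all $m,k$, then
\[
|\bfE[f(X)]-\bfE[f(G)]|\le7\lambda\ell^3\Sigma_1N .
\]
\end{thm}

The proof rests on an approximate version of \eqref{eq:gibp} for functions of the past. Apart from \eqref{eq:cov}, this is the only place where \eqref{eq:fcb} is used.

\begin{lem}\label{lem:ibp}
Let $0\le k<N$, and let $\psi$ be a $C^1$ function of $x_0,\dots,x_k$ with $[\partial_m\psi]\le\lambda$ for all $m$. Then
\begin{equation}\label{eq:ibp}
\biggl|\mu[X_k\psi(X)]-\sum_{m\le k}\sigma_{m,k}\,\mu[\partial_m\psi(X)]\biggr|\le5\lambda\ell^3\Sigma_1 .
\end{equation}
\end{lem}

\begin{proof}
For $x\in[-L,L]^{k+1}$, let $x^{(j)}=(x_0,\dots,x_{j-1},0,\dots,0)$. Switching on the coordinates one at a time, first in $\psi$ and then in the resulting coefficients, we obtain
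\begin{align*}
\psi(x)&=\psi(0)+\sum_{m\le k}x_mq_m(x),&
q_m(x)&=\int_0^1\partial_m\psi(x_0,\dots,x_{m-1},sx_m,0,\dots,0)\,ds,\\
q_m(x)&=q_m(0)+\sum_{j\le m}\Delta_{j,m}(x),&
\Delta_{j,m}(x)&=q_m(x^{(j+1)})-q_m(x^{(j)}).
\end{align*}
Put $\overline\Delta_{j,m}=\Delta_{j,m}-\mu[\Delta_{j,m}(X)]$. Since $\mu(X_k)=0$, the difference in \eqref{eq:ibp} equals
\begin{equation}\label{eq:two}
\sum_{m\le k}\sigma_{m,k}\,\mu[q_m(X)-\partial_m\psi(X)]
+\sum_{j\le m\le k}\mu\bigl[\,\overline\Delta_{j,m}(X)X_mX_k\bigr].
\end{equation}
We have $|q_m-\partial_m\psi|\le\lambda L(k-m+1)$. By \eqref{eq:cov}, the first sum is therefore at most $\lambda\ell^3\Sigma_1$ in absolute value.

For the second sum, note that $\overline\Delta_{j,m}$ depends only on $x_0,\dots,x_j$. As $[q_m]\le\lambda$, it satisfies $|\overline\Delta_{j,m}|\le2\lambda L$ and $[\overline\Delta_{j,m}]\le2\lambda$. Hence $F(x)=\overline\Delta_{j,m}(x)x_mx_k$ has
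\[
\|F\|_{\Lip}\le2\lambda L^3+6\lambda L^2\le2\lambda\ell^3 .
\]
Let $d=\max(m-j,k-m)$. If $d>0$, cut the index set $\{0,\dots,j\}\cup\{m,k\}$ at a gap of length $d$, either between $j$ and $m$ or between $m$ and $k$. The integral of $F$ against the corresponding product measure vanishes, because both $\overline\Delta_{j,m}(X)$ and $X_k$ are centered. So \eqref{eq:fcb} gives
\[
|\mu[F(X)]|\le2\lambda\ell^3\rho(d),
\]
and this is trivially true for $d=0$. Each value of $d$ arises from at most $2d+1$ pairs $(j,m)$. The second sum in \eqref{eq:two} is thus at most $4\lambda\ell^3\Sigma_1$ in absolute value.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lindeberg}}
For $0\le k<N$ and $0\le\phi\le\pi/2$, let
\[
Y_k(\phi)=(X_0,\dots,X_{k-1},\;X_k\sin\phi+G_k\cos\phi,\;G_{k+1},\dots,G_{N-1}).
\]
Then $Y_0(0)=G$, $Y_k(\pi/2)=Y_{k+1}(0)$ and $Y_{N-1}(\pi/2)=X$, so
\begin{equation}\label{eq:path}
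\bfE[f(X)]-\bfE[f(G)]=\sum_k\int_0^{\pi/2}\bfE\bigl[(X_k\cos\phi-G_k\sin\phi)\,\partial_kf(Y_k(\phi))\bigr]\,d\phi .
\end{equation}
Set $a_{m,k}(\phi)=\bfE[\partial_m\partial_kf(Y_k(\phi))]$. Lemma \ref{lem:ibp}, applied with $G$ fixed, and formula \eqref{eq:gibp}, applied with $X$ fixed, give
\begin{align*}
\bfE[X_k\,\partial_kf(Y_k(\phi))]&=\sum_{m<k}\sigma_{m,k}a_{m,k}(\phi)+\sigma_{k,k}a_{k,k}(\phi)\sin\phi+e_k(\phi),\\
\bfE[G_k\,\partial_kf(Y_k(\phi))]&=\sum_{m>k}\sigma_{m,k}a_{m,k}(\phi)+\sigma_{k,k}a_{k,k}(\phi)\cos\phi,
\end{align*}
where $|e_k(\phi)|\le5\lambda\ell^3\Sigma_1$. The terms containing $\sigma_{k,k}$ cancel in \eqref{eq:path}. In the terms with $m>k$, interchange the names $m$ and $k$ and replace $\phi$ by $\pi/2-\phi$. Then \eqref{eq:path} becomes
\[
\int_0^{\pi/2}\biggl\{\sum_{0\le m<k<N}\sigma_{m,k}\bigl(a_{m,k}(\phi)-a_{k,m}(\tfrac\pi2-\phi)\bigr)+\sum_ke_k(\phi)\biggr\}\cos\phi\,d\phi .
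\]
The vectors $Y_k(\phi)$ and $Y_m(\pi/2-\phi)$ differ only in the coordinates $i=m,\dots,k$. Each difference is at most $|X_i|+|G_i|$, which has mean at most $2L$. Hence
\[
|a_{m,k}(\phi)-a_{k,m}(\tfrac\pi2-\phi)|\le2\lambda L(k-m+1).
\]
By \eqref{eq:cov}, the expression in braces is at most $(2+5)\lambda\ell^3\Sigma_1N$ in absolute value. \qed

\subsection{Passage to Brownian motion}
By homogeneity we may assume that $\|g\|_{\sM}=1$. Let $\Gamma=B^{-1/2}\sum_nG_n\theta_n$, and write $\mu[g(W_N)]-\bfE[g(Z)]=I+II$ with
\[
I=\mu[g(W_N)]-\bfE[g(\Gamma)],\qquad II=\bfE[g(\Gamma)]-\bfE[g(Z)].
\]

\subsubsection{Estimate on $I$}
The function $f(x)=g(B^{-1/2}\sum_nx_n\theta_n)$ has $[\partial_m\partial_kf]\le B^{-3/2}$, since $g''$ is $1$-Lipschitz and $\|\theta_n\|_\infty\le1$. Theorem \ref{thm:lindeberg} gives
\begin{equation}\label{eq:I}
|I|\le7\ell^3\Sigma_1B^{-3/2}N .
\end{equation}

\subsubsection{Estimate on $II$}
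For a symmetric bilinear form $A=g''(w)$, $w\in D$, define
\[
\cE(A)=B^{-1}\sum_{n,m}\sigma_{n,m}A[\theta_n,\theta_m]-\int_0^1A[J_t,J_t]\,dt .
\]
We claim that
\begin{equation}\label{eq:slepian}
II=\int_0^{\pi/2}\bfE\bigl[\cE\bigl(g''(\Gamma\sin\phi+Z\cos\phi)\bigr)\bigr]\sin\phi\cos\phi\,d\phi .
\end{equation}
To see this, first replace $Z$ by $Z_p(t)=Z(\lfloor pt\rfloor/p)$. This is a combination of $J_{1/p},\dots,J_{p/p}$ with independent $N(0,1/p)$ coefficients. Differentiate $\bfE[g(\Gamma\sin\phi+Z_p\cos\phi)]$ in $\phi$ and apply \eqref{eq:gibp}. The result is \eqref{eq:slepian} for $Z_p$, with the Riemann sum $p^{-1}\sum_{i=1}^pA[J_{i/p},J_{i/p}]$ in place of the integral in $\cE(A)$. By \eqref{eq:smooth}, the sum and the integral differ by at most $2C_0p^{-1/2}$. Since $Z_p\to Z$ uniformly and $\|Z_p\|_\infty\le\|Z\|_\infty$, the claim follows by dominated convergence.

Next, write $\int_0^1=\sum_n\int_{t_n}^{t_{n+1}}$. The integrals are oriented, so the $t_n$ need not increase. Substituting $s_n=t_n+u\beta_n/B$ and using $\beta_n=\sum_m\sigma_{n,m}$, we find
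\begin{equation}\label{eq:E}
\cE(A)=B^{-1}\sum_{n,m}\sigma_{n,m}\int_0^1\delta_{n,m}(u)\,du,
\end{equation}
where
\begin{equation}\label{eq:delta}
\begin{split}
\delta_{n,m}(u)&=A[J_{t_n},J_{t_m}]-A[J_{s_n},J_{s_n}]\\
&=A[J_{t_m},J_{t_n}-J_{s_n}]+A[J_{s_n},J_{t_m}-J_{s_n}].
\end{split}
\end{equation}
Let $I_{n,m}$ be the set of integers between $n$ and $m$, endpoints included. Both $|t_n-s_n|$ and $|t_m-s_n|$ are at most $B^{-1}\sum_{i\in I_{n,m}}|\beta_i|$. So \eqref{eq:smooth} gives
\begin{equation}\label{eq:delta-bound}
|\delta_{n,m}(u)|\le2C_0B^{-1/2}(|n-m|+1)^{1/2}\max_{i\in I_{n,m}}|\beta_i|^{1/2}.
\end{equation}
By \eqref{eq:cov}, we have $|\beta_i|\le2\ell^2\Sigma_0$ and $\sum_m|\sigma_{n,m}|(|n-m|+1)^{1/2}\le2\ell^2\Sigma_{1/2}$. Therefore
\begin{equation}\label{eq:II}
|II|\le\tfrac12\sup_{w\in D}|\cE(g''(w))|\le3C_0\ell^3\Sigma_0^{1/2}\Sigma_{1/2}B^{-3/2}N .
\end{equation}

\subsubsection{Conclusion}
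Adding \eqref{eq:I} and \eqref{eq:II}, we obtain for every $g\in\sM_0(C_0)$
\begin{equation}\label{eq:explicit}
|\mu[g(W_N)]-\bfE[g(Z)]|\le(L+1)^3\bigl(7\Sigma_1+3C_0\Sigma_0^{1/2}\Sigma_{1/2}\bigr)\|g\|_{\sM}B^{-3/2}N .
\end{equation}
We always have $\Sigma_1\le1+2C_*\hat R_3$ and $\hat R_1\le1+\hat R_2$. If $C_*\hat R_1\ge1$, then also
\[
\Sigma_0\le1+C_*\hat R_1\le2C_*\hat R_1,\qquad
\Sigma_{1/2}\le1+\sqrt2\,C_*\hat R_2\le3C_*(1+\hat R_2),
\]
and \eqref{eq:main} follows. The case $C_*\hat R_1<1$ is treated in Appendix \ref{sec:small}. \qed

\appendix

\section{The constant when $C_*$ is small}\label{sec:small}

Assume that $C_*\hat R_1<1$ and $\|g\|_{\sM}=1$. Then $C_*<1$, $\Sigma_0\le2$ and $\Sigma_1\le1+2\hat R_3$. The bound \eqref{eq:I} already has the required form. To treat $II$ we return to \eqref{eq:E}, and avoid using \eqref{eq:smooth} at indices of large variance. Below, $\lesssim$ hides an absolute constant.

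Let $\ve=2\ell^2C_*\hat R_1$, so that $\sum_{m\ne n}|\sigma_{n,m}|\le\ve$ for every $n$. Call an index $n$ \emph{large} if $\sigma_{n,n}>3\ve$, and put $K=\lfloor\hat R_3\rfloor+1$.

\smallskip
\noindent\textbf{Step 1:} \emph{If $[i,j)$ contains at least $K$ large indices, then $t_i<t_j$.}
Write $\sum_{i\le n<j}X_n=P+Q$, where $P$ is the sum over the large indices. Then
\[
B_j-B_i\ge\mu(P^2)+2\mu(PQ)+\sum_{n\in[i,j),\;m\notin[i,j)}\sigma_{n,m}.
\]
Each large index $n$ contributes at least $\sigma_{n,n}-2\ve>\ve$ to the first two terms. The last sum has at most $2d$ terms with $|n-m|=d$, so it is at least $-2\ell^2C_*\hat R_3\ge-K\ve$. Hence $B_j>B_i$.

\smallskip
\noindent\textbf{Step 2:} \emph{If $h_1,\dots,h_q\in D$ have disjoint supports and $\|h_i\|_\infty\le1$, then for any $r_1,\dots,r_q$,}
\begin{equation}\label{eq:signs}
\sum_i|A[J_{r_i},h_i]|\le2\|A\|\sqrt q .
\end{equation}
We use the standard device of random signs. If $\eta_i$ are independent and centered with unit variance, then Doob's $L^2$ inequality, applied after ordering the $r_i$, gives
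\begin{equation}\label{eq:doob}
\bfE\Bigl\|\sum_{i=1}^q\eta_iJ_{r_i}\Bigr\|_\infty\le2\sqrt q .
\end{equation}
Take the $\eta_i$ to be symmetric signs, and change the signs of the $h_i$ so that $A[J_{r_i},h_i]\ge0$. The sum in \eqref{eq:signs} then equals $\bfE\,A[\sum_i\eta_iJ_{r_i},\sum_i\eta_ih_i]$, and $\|\sum_i\eta_ih_i\|_\infty\le1$.

\smallskip
\noindent\textbf{Step 3:} \emph{Estimate on $\cE(A)$.}
Suppose that $I_{n,m}$ contains no large index. Then $\sigma_{n,n}\le3\ve$, and $|\beta_i|\le4\ve$ for $i\in I_{n,m}$. By \eqref{eq:cov} and \eqref{eq:delta-bound}, the contribution of all such pairs to $|\cE(A)|$ is
\begin{equation}\label{eq:light}
\lesssim C_0B^{-3/2}N\ve^{1/2}(\ve+\ell^2C_*\hat R_2)\lesssim C_0\ell^3C_*^{3/2}\hat R_1^{1/2}(1+\hat R_2)B^{-3/2}N .
\end{equation}

For the remaining pairs, fix $u$ and the difference $m-n=\pm d$. Sort the pairs by $n$ modulo $d+1$, so that the intervals $I_{n,m}$ within a class are disjoint. List each class from left to right, and split it further by position modulo $K+1$. Two intervals in the same subclass are now separated by at least $K$ large indices.

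The function $J_s-J_t$ vanishes outside the interval between $s$ and $t$. The times $t_n,t_m,s_n$ lie in the convex hull of $\{t_i,t_{i+1}:i\in I_{n,m}\}$, and by Step 1 these hulls are disjoint within a subclass. So \eqref{eq:signs} applies, on each subclass, to both terms in the last line of \eqref{eq:delta}. There are at most $(d+1)(K+1)$ subclasses, containing at most $N$ pairs in all. By the Cauchy--Schwarz inequality, the sum of $|\delta_{n,m}(u)|$ over these pairs is at most $4\|A\|\sqrt{N(d+1)(K+1)}$. Now sum over $\pm d$, using \eqref{eq:cov} and $\Sigma_{1/2}^2\le\Sigma_0\Sigma_1\lesssim1+\hat R_3$. The contribution of the remaining pairs to $|\cE(A)|$ is
\begin{equation}\label{eq:heavy}
\lesssim\|A\|\ell^2B^{-1}\sqrt{N(K+1)}\,\Sigma_{1/2}\lesssim\|A\|\ell^2(1+\hat R_3)B^{-1}N^{1/2}.
\end{equation}

\smallskip
\noindent\textbf{Conclusion:}
The absolute row sums of $(\sigma_{n,m})$ are at most $2\ell^2\Sigma_0\le4\ell^2$. Hence $B\le4\ell^2N$, and we can add an independent centered Gaussian vector to $G$ to make its coordinates independent with variance $4\ell^2$. Jensen's inequality and \eqref{eq:doob} then give $\bfE\|\Gamma\|_\infty\le4\ell\sqrt{N/B}$. Thus the form $A=g''(\Gamma\sin\phi+Z\cos\phi)$ satisfies
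\[
\bfE\|A\|\le1+\bfE\|\Gamma\|_\infty+\bfE\|Z\|_\infty\lesssim\ell\sqrt{N/B}.
\]
Inserting \eqref{eq:light} and \eqref{eq:heavy} into \eqref{eq:slepian} yields $|II|\lesssim C_NB^{-3/2}N$. Together with \eqref{eq:I}, this proves \eqref{eq:main}. \qed

\end{document}
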